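\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathscr{L}}
\newcommand{\Db}{\overline{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}

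\begin{document}

\begin{center}
{\LARGE A short proof of well-posedness for singular\\[1mm]
stochastic Allen--Cahn equations\\[2mm]
with dynamic boundary conditions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short proof of the well-posedness theorem of Orrieri and Scarpa for
stochastic Allen--Cahn equations with dynamic boundary conditions, everywhere
defined maximal monotone nonlinearities and multiplicative noise. One
deterministic inequality, obtained from a bounded test function, yields both the
convergence of the Yosida approximations and the uniqueness of the limit. The
argument needs no regularization of the noise, no compact embedding, no
smoothing property of the resolvent and no It\^o formula for the singular
equation. It also shows that the symmetry and compatibility conditions on the
bulk and boundary potentials can be dropped.
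\\[.4cm]
{\bf AMS Subject Classification:} 35K55, 35K61, 35R60, 60H15.\\[.2cm]
{\bf Key words and phrases:} stochastic Allen--Cahn equation, dynamic boundary
conditions, maximal monotone graphs, well-posedness, uniform integrability.
\end{abstract}

\section{Introduction}

The Allen--Cahn equation describes how a two-phase material relaxes along the
$L^2$-gradient flow of its free energy. If the wall $\Gamma$ of the container
$D$ carries an energy of its own, the boundary values of the order parameter obey
a second evolution equation. Splitting each potential into a convex part and a
smooth perturbation, and adding thermal noise to both equations, one arrives at
\begin{equation}\label{system}
\begin{aligned}
 dx-\Delta x\,dt+\beta(x)\,dt+\pi(x)\,dt&\ni B(t,x)\,dW
   &&\text{in }(0,T)\times D,\\
 x&=y&&\text{on }(0,T)\times\Gamma,\\
 dy+\partial_{\bf n}x\,dt-\eps\Delta_\Gamma y\,dt+\beta_\Gamma(y)\,dt
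   +\pi_\Gamma(y)\,dt&\ni B_\Gamma(t,y)\,dW_\Gamma
   &&\text{on }(0,T)\times\Gamma,
\end{aligned}
\end{equation}
with $(x(0),y(0))=(x_0,y_0)$. Here $\eps\ge0$, the functions $\pi,\pi_\Gamma$ are
Lipschitz, and $\beta=\partial j$, $\beta_\Gamma=\partial j_\Gamma$ are maximal
monotone graphs defined on the whole real line. As their growth is arbitrary,
the corresponding terms are only known to be integrable, and the variational
theory of \cite{KR,Pard} does not apply directly.

The deterministic system is treated in \cite{CC}. Stochastic semilinear
equations with a drift of this generality were studied by Barbu \cite{Barbu} and
by Marinelli and Scarpa \cite{MS}. Building on these works, Orrieri and Scarpa
\cite[Thm.~2.3]{OS} proved that \eqref{system} is well-posed for every
$\eps\ge0$. They regularize the noise, extract a convergent subsequence of
approximations for each $\omega$, recover measurability from uniqueness, and then
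remove the regularization. Uniqueness and stability come from an It\^o formula
for the singular equation. That formula requires ultracontractivity of a power of
the bulk--surface resolvent and a Jensen inequality for sub-Markovian operators.
It also requires
\begin{equation}\label{symmetry}
 \limsup_{|s|\to\infty}\frac{j(s)}{j(-s)}<\infty,\qquad
 \limsup_{|s|\to\infty}\frac{j_\Gamma(s)}{j_\Gamma(-s)}<\infty,
\end{equation}
together with one of the conditions (H1)--(H3) of \cite{OS}, which compare the
growth of $j$ with that of $j_\Gamma$. Resolvent smoothing and symmetry are
likewise used in the refinement \cite{MS-ref} of \cite{MS}, and in \cite{MS-div},
where pathwise constructions are avoided for equations in divergence form. The
recent note \cite{M25} deals with additive noise, assuming a compact semigroup
and a bounded stochastic convolution.

The purpose of this paper is to prove the well-posedness theorem of \cite{OS} by
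a direct argument, which uses neither \eqref{symmetry} nor (H1)--(H3). The
vanishing viscosity result of \cite{OS} is a separate statement and is not
considered here.

The strategy is the following. Freeze the Lipschitz terms and the noise
coefficient. The noise then cancels in the difference of two solutions, and we
test the resulting deterministic equation with a \emph{bounded} increasing
function of that difference. For two exact solutions this gives uniqueness. For
two Yosida approximations it leaves an error which vanishes in the limit, because
the energy estimate makes the drifts uniformly integrable. The approximations are
therefore Cauchy in $L^1(\Omega;C([0,T];L^1))$, and their limit is automatically
adapted. It\^o's formula is applied once, to the approximations. The stability
estimate it provides passes to the limit by Fatou's lemma, and a contraction
argument finishes the proof.

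The ingredients have known origins. Bounded monotone test functions belong to the
$L^1$ theory of Brezis and Strauss \cite{BS}. The closest precedent for the Cauchy
estimate is due to Marinelli \cite{M23}, who uses equi-integrability to prove
$L^1$ convergence of Yosida approximations for mild solutions, with additive
noise, power-like drift and integrability assumptions on the stochastic
convolution. The weak $L^1$ compactness of the drifts and the identification of
their limit go back to Brezis \cite[Thm.~18]{Brezis}. Weak compactness is applied
on the product with $\Omega$ as in \cite{MS-div}, and the contraction in weighted
norms is that of \cite{MS,OS}. Our contribution is to combine these devices so
that a single inequality replaces both the compactness argument and the singular
It\^o formula, for general Hilbert--Schmidt noise.

Section~\ref{sec:setting} fixes the setting and states the theorem, which is
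proved in Section~\ref{sec:proof}. The deterministic inequality is proved in the
Appendix.

\section{Notation, setting and main result}\label{sec:setting}

\subsection{Notation}

Let $T>0$, and let $(\Omega,\cF,(\cF_t)_{t\in[0,T]},\Prob)$ satisfy the usual
conditions. Let $D\subset\R^N$, $N\ge2$, be a smooth bounded domain with boundary
$\Gamma$. On $\Db=D\cup\Gamma$ we consider the finite measure $m$ given by Lebesgue
measure on $D$ and surface measure on $\Gamma$. A pair $u=(x,y)$, with $x$ defined
on $D$ and $y$ on $\Gamma$, is regarded as one function on $\Db$. Thus
\[
 L^q:=L^q(\Db,m)=L^q(D)\times L^q(\Gamma),\qquad \cH:=L^2 .
\]
The norm and scalar product of $\cH$ are $\norm{\cdot}$ and $(\cdot,\cdot)$. We set
$Q:=\Omega\times(0,T)\times\Db$, and integrals over $Q$ are taken with respect to
$\Prob\otimes dt\otimes m$. The symbol $\cL_2$ denotes Hilbert--Schmidt operators,
and $C_w$ denotes weakly continuous functions.

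\subsection{Assumptions}

\noindent{\bf Assumptions on the potentials.}
The graphs $\beta,\beta_\Gamma$ are maximal monotone in $\R\times\R$, have domain
$\R$, and satisfy $0\in\beta(0)\cap\beta_\Gamma(0)$. They are the subdifferentials
of convex functions $j,j_\Gamma:\R\to[0,\infty)$ vanishing at $0$. The functions
$\pi,\pi_\Gamma:\R\to\R$ are Lipschitz.

We write $\gamma,k,k^*,\cP$ for $\beta,j,j^*,\pi$ at points of $D$, and for
$\beta_\Gamma,j_\Gamma,j_\Gamma^*,\pi_\Gamma$ at points of $\Gamma$. The star
denotes the convex conjugate, which is nonnegative and lower semicontinuous.
Recall that
\begin{equation}\label{young}
 ps\le k(p)+k^*(s),\qquad\text{with equality if and only if } s\in\gamma(p).
\end{equation}
The choice $p=\pm R$ gives, for every $R>0$,
\begin{equation}\label{superlinear}
 R|s|\le k^*(s)+c_R,\qquad c_R:=\max\{j(\pm R),j_\Gamma(\pm R)\}<\infty .
\end{equation}

\noindent{\bf Assumptions on the variational setting.}
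Fix $\eps\ge0$. Let $\cV$ be the space of pairs $(x,y)$ such that $x\in H^1(D)$ and
$y$ is the trace of $x$, with the additional requirement $y\in H^1(\Gamma)$ when
$\eps>0$. Define
\[
 a\big((x,y),(x',y')\big):=\int_D\nabla x\cdot\nabla x'
 +\eps\int_\Gamma\nabla_\Gamma y\cdot\nabla_\Gamma y',
 \qquad \norm{v}_\cV^2:=\norm{v}^2+a(v,v),
\]
the boundary integral being absent when $\eps=0$. This norm is equivalent to that
of $H^1(D)\times H^1(\Gamma)$ if $\eps>0$, and to that of
$H^1(D)\times H^{1/2}(\Gamma)$ if $\eps=0$. The space $\cV$ is a separable Hilbert
space, dense in $\cH$, and $\langle\cC v,\varphi\rangle:=a(v,\varphi)$ defines a
bounded operator $\cC:\cV\to\cV^*$. If $\theta\in C^1(\R)$ has bounded nonnegative
derivative, the Sobolev chain rule shows that, for $v=(x,y)\in\cV$, we have
$\theta(v)\in\cV$ and
\begin{equation}\label{markov}
 a(v,\theta(v))=\int_D\theta'(x)|\nabla x|^2
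 +\eps\int_\Gamma\theta'(y)|\nabla_\Gamma y|^2\ge0 .
\end{equation}
Our test functions form the Banach space $\cY:=\cV\cap L^\infty$. Both $\cV^*$ and
$L^1$ map continuously into $\cY^*$, and the two maps agree on $\cH$. The map
$L^1\to\cY^*$ is injective, since $\cY$ contains $C^\infty(\Db)$.

\medskip
\noindent{\bf Assumptions on the noises.}
The processes $W,W_\Gamma$ are independent cylindrical Wiener processes on
separable Hilbert spaces $U,U_\Gamma$. We put $\cW:=(W,W_\Gamma)$,
$\cU:=U\times U_\Gamma$ and $\cB:=\operatorname{diag}(B,B_\Gamma)$. The map
$\cB:\Omega\times[0,T]\times\cH\to\cL_2(\cU,\cH)$ is progressively measurable. It
is Lipschitz and of linear growth in its last argument, uniformly in the others.

\medskip
\noindent{\bf Assumption on the initial datum.}
We assume $u_0=(x_0,y_0)\in L^2(\Omega,\cF_0;\cH)$.

\subsection{Formulation of the problem and main result}

In this notation, \eqref{system} reads
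\begin{equation}\label{prob}
 du+\cC u\,dt+\gamma(u)\,dt+\cP(u)\,dt\ni\cB(t,u)\,d\cW,\qquad u(0)=u_0 .
\end{equation}
The notion of solution is that of \cite{OS}, with the bulk and boundary selections
collected in one function $\xi$.

\begin{defin}\label{def:sol}
A strong solution to \eqref{prob} is a pair $(u,\xi)$ of predictable processes,
with values in $\cH$ and $L^1$ respectively, such that
\begin{itemize}
\item[\rm(i)] $u\in L^2(\Omega;L^\infty(0,T;\cH))\cap L^2(\Omega\times(0,T);\cV)$,
and $u\in C_w([0,T];\cH)$ almost surely;
\item[\rm(ii)] $\xi\in L^1(Q)$, $\xi\in\gamma(u)$ a.e.\ in $Q$, and
$k(u)+k^*(\xi)\in L^1(Q)$;
\item[\rm(iii)] almost surely, for every $t\in[0,T]$,
\[
 u(t)+\int_0^t\big(\cC u+\xi+\cP(u)\big)\,ds
 =u_0+\int_0^t\cB(s,u)\,d\cW\qquad\text{in }\cY^* .
\]
\end{itemize}
\end{defin}

Note that $\cB(\cdot,u)$ is progressively measurable because $u$ is predictable.

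\begin{rmk}
Requiring (iii) only against $C^\infty(\Db)$ gives the same notion of solution.
Indeed, $C^\infty(\Db)$ is dense in $\cV$. (For $\eps>0$, write $x$ as an element
of $H^1_0(D)$ plus the harmonic extension of $y$, and approximate $y$ in
$H^1(\Gamma)$.) Given $\varphi\in\cY$, take smooth $\varphi_n\to\varphi$ in $\cV$
and $m$-a.e., and take $\chi\in C_c^\infty(\R)$ equal to the identity on
$[-\norm{\varphi}_{L^\infty},\norm{\varphi}_{L^\infty}]$. The smooth functions
$\chi(\varphi_n)$ are bounded in $\cY$ and tend to $\varphi$ a.e., hence weakly in
$\cV$ and weakly$^*$ in $L^\infty$. The identity therefore extends to $\varphi$.
\end{rmk}

\begin{thm}\label{main}
For every $\eps\ge0$ and every $u_0\in L^2(\Omega,\cF_0;\cH)$, problem
\eqref{prob} has a unique strong solution $(u,\xi)$. The map $u_0\mapsto u$ is
Lipschitz continuous from $L^2(\Omega,\cF_0;\cH)$ to
$L^2(\Omega;L^\infty(0,T;\cH))\cap L^2(\Omega\times(0,T);\cV)$.
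\end{thm}

\section{Well-posedness}\label{sec:proof}

We start from the problem with additive noise and given forcing,
\begin{equation}\label{additive}
 du+\cC u\,dt+\gamma(u)\,dt\ni f\,dt+G\,d\cW,\qquad u(0)=u_0 .
\end{equation}
Its \emph{data} are triples $\mathbf d=(u_0,f,G)$, where
$u_0\in L^2(\Omega,\cF_0;\cH)$ and the processes $f\in L^2(\Omega\times(0,T);\cH)$,
$G\in L^2(\Omega\times(0,T);\cL_2(\cU,\cH))$ are progressively measurable. Strong
solutions are defined as above, with $f$ and $G$ in place of $-\cP(u)$ and
$\cB(\cdot,u)$. For $r\ge2$ we set
\begin{align*}
 |\mathbf d|_r^2&:=\E\norm{u_0}^2
   +\E\int_0^Te^{-rt}\big(\norm{f}^2+\norm{G}_{\cL_2}^2\big)\,dt,\\
 \cN_r(v)^2&:=\E\sup_{t\le T}e^{-rt}\norm{v(t)}^2
   +\E\int_0^Te^{-rt}\big(r\norm{v}^2+a(v,v)\big)\,dt .
\end{align*}

\subsection{The approximated problem}

For $\lambda>0$, let $\gamma_\lambda:=\lambda^{-1}(I-(I+\lambda\gamma)^{-1})$ be the
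Yosida approximation. It is Lipschitz and nondecreasing, it vanishes at $0$, and
$\gamma_\lambda(s)\in\gamma(s-\lambda\gamma_\lambda(s))$. Hence
$A:=\cC+\gamma_\lambda:\cV\to\cV^*$ is Lipschitz and monotone, with
$\langle Av,v\rangle\ge\norm{v}_\cV^2-\norm{v}^2$.

For such an operator, the classical variational theorem (\cite{KR,Pard}; see
\cite[Thms.~4.2.4 and~4.2.5]{PR}) provides a unique adapted process
$u_\lambda\in L^2(\Omega;C([0,T];\cH))\cap L^2(\Omega\times(0,T);\cV)$ such that,
in $\cV^*$,
\begin{equation}\label{approx}
 u_\lambda(t)+\int_0^t(\cC u_\lambda+\xi_\lambda)\,ds
 =u_0+\int_0^tf\,ds+\int_0^tG\,d\cW,\qquad
 \xi_\lambda:=\gamma_\lambda(u_\lambda).
\end{equation}
It also provides It\^o's formula: if an adapted process $w$ in this class satisfies
$dw=F\,dt+G\,d\cW$ with $F\in L^2(\Omega\times(0,T);\cV^*)$ progressively
measurable, then
$d\norm{w}^2=(2\langle F,w\rangle+\norm{G}_{\cL_2}^2)\,dt+2(w,G\,d\cW)$.

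\begin{lem}\label{lem:ito}
There is an absolute constant $K$ such that, for all $\lambda>0$ and $r\ge2$, the
solutions of \eqref{approx} with data $\mathbf d$ and $\mathbf d'$ satisfy
\begin{equation}\label{energy}
 \cN_r(u_\lambda-u_\lambda')^2
 +\E\int_0^Te^{-rt}(\xi_\lambda-\xi_\lambda',u_\lambda-u_\lambda')\,dt
 \le K\,|\mathbf d-\mathbf d'|_r^2 .
\end{equation}
\end{lem}

\begin{proof}
Write $w:=u_\lambda-u'_\lambda$, $\zeta:=\xi_\lambda-\xi'_\lambda$,
$(w_0,\bar f,\bar G):=\mathbf d-\mathbf d'$ and $\rho:=|\mathbf d-\mathbf d'|_r$.
It\^o's formula and the bound
$2(\bar f,w)\le\norm{\bar f}^2+\frac r2\norm{w}^2$ give
\begin{multline*}
 e^{-rt}\norm{w(t)}^2
 +\int_0^te^{-rs}\Big(\frac r2\norm{w}^2+2a(w,w)+2(\zeta,w)\Big)\,ds\\
 \le\norm{w_0}^2
 +\int_0^Te^{-rs}\big(\norm{\bar f}^2+\norm{\bar G}_{\cL_2}^2\big)\,ds+M_t,
\end{multline*}
where $M_t:=2\int_0^te^{-rs}(w,\bar G\,d\cW)$. Every term on the left is
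nonnegative. Put $\sigma:=\E\sup_te^{-rt}\norm{w(t)}^2<\infty$. By the inequalities
of Davis and Cauchy--Schwarz,
\[
 \E\sup_{t\le T}|M_t|\le6\,\sigma^{1/2}\rho\le\tfrac12\sigma+18\rho^2 .
\]
Taking the supremum in time and expectations, we get $\sigma\le38\rho^2$. Taking
$t=T$, we obtain the same bound for the expectation of the integral on the left.
\end{proof}

Now fix $\mathbf d$. Zero data give the zero solution, so \eqref{energy} with
$\mathbf d'=0$ and $r=2$ yields a constant $K_0$, independent of $\lambda$, with
\begin{equation}\label{bounds}
 \cN_2(u_\lambda)^2+\int_Q\xi_\lambda u_\lambda\le K_0 .
\end{equation}
Let $p_\lambda:=u_\lambda-\lambda\xi_\lambda$. Then $\xi_\lambda\in\gamma(p_\lambda)$,
and \eqref{young} gives
\begin{equation}\label{fenchel}
 0\le k(p_\lambda)+k^*(\xi_\lambda)=\xi_\lambda p_\lambda\le\xi_\lambda u_\lambda .
\end{equation}
Combining \eqref{superlinear}, \eqref{bounds} and \eqref{fenchel}, we obtain
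\begin{equation}\label{ui}
 \int_Q|\xi_\lambda|\,b\le\frac{K_0}R+\frac{c_R}R\int_Qb
 \qquad\text{for all $R>0$ and all measurable $b:Q\to[0,1]$.}
\end{equation}
In particular $K_1:=\sup_\lambda\norm{\xi_\lambda}_{L^1(Q)}$ is finite, and the
family $(\xi_\lambda)$ is uniformly integrable.

\begin{prop}\label{prop:cauchy}
As $\lambda\to0$, the family $(u_\lambda)$ converges in
$\mathcal X:=L^1(\Omega;C([0,T];L^1))$.
\end{prop}

\begin{proof}
For $\lambda,\nu>0$, put
\[
 w:=u_\lambda-u_\nu,\qquad g:=\xi_\lambda-\xi_\nu,\qquad
 \eta:=\lambda\xi_\lambda-\nu\xi_\nu .
\]
Then $w(t)+\int_0^t(\cC w+g)\,ds=0$. Moreover $g(w-\eta)=g(p_\lambda-p_\nu)\ge0$,
by monotonicity of $\gamma$. Let $\Phi(s):=\sqrt{1+s^2}-1$. We apply
Lemma~\ref{lem:key} of the Appendix to almost every path, and then \eqref{ui} with
$b=\min\{1,|\eta|/2\}$:
\[
 \delta:=\E\sup_{t\le T}\int_{\Db}\Phi(w(t))\,dm
 \le2\int_Q\big(|\xi_\lambda|+|\xi_\nu|\big)\,b
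 \le\frac{4K_0}R+\frac{2c_RK_1}R(\lambda+\nu).
\]
Since $R$ is arbitrary, $\delta\to0$ as $\lambda,\nu\to0$. The identity
$s^2=\Phi(s)^2+2\Phi(s)$ gives $|s|\le\Phi(s)+\sqrt{2\Phi(s)}$. By the
Cauchy--Schwarz inequality,
$\norm{w}_{\mathcal X}\le\delta+(2m(\Db)\,\delta)^{1/2}\to0$.
\end{proof}

\subsection{The limit problem}

\begin{prop}\label{prop:additive}
For all data $\mathbf d$, problem \eqref{additive} has a unique strong solution
$(u,\xi)$. The solutions with data $\mathbf d$ and $\mathbf d'$ satisfy
\begin{equation}\label{stability}
 \cN_r(u-u')^2\le K\,|\mathbf d-\mathbf d'|_r^2\qquad\text{for every }r\ge2 .
\end{equation}
\end{prop}

\begin{proof}
Let $u$ be the limit in Proposition~\ref{prop:cauchy}.

\medskip
\noindent{\bf Regularity of the limit.}
Closed balls of $\cH$ and of $\cV$ are weakly compact, hence closed in $L^1$. Thus
$\norm{v}^2$ and $r\norm{v}^2+a(v,v)$, extended by $+\infty$, are lower
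semicontinuous functions on $L^1$. Passing to almost surely convergent
subsequences and using Fatou's lemma, we see that
\begin{equation}\label{lsc}
 \cN_r:\mathcal X\to[0,\infty]\quad\text{is lower semicontinuous.}
\end{equation}
By \eqref{bounds}, $\cN_2(u)<\infty$. Almost every path of $u$ is therefore bounded
in $\cH$ and continuous in $L^1$, hence weakly continuous in $\cH$. This proves
condition (i) of Definition~\ref{def:sol}. As an $L^1$-valued process, $u$ is
continuous and adapted, so it is predictable. It is also predictable in $\cH$,
because $\cH$ is separable and its closed balls are Borel subsets of $L^1$.

\medskip
\noindent{\bf Identification of the limit.}
We have $p_\lambda\to u$ in $L^1(Q)$, since
$\norm{\lambda\xi_\lambda}_{L^1(Q)}\le\lambda K_1$. By \eqref{bounds}, \eqref{ui} and
the Dunford--Pettis theorem, there is a sequence $\lambda\to0$ along which
\[
 p_\lambda\to u\ \text{ a.e.\ in }Q,\qquad
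 u_\lambda\rightharpoonup u\ \text{ in }L^2(\Omega\times(0,T);\cV),\qquad
 \xi_\lambda\rightharpoonup\xi\ \text{ in }L^1(Q).
\]
The predictable processes form a closed, hence weakly closed, subspace of
$L^1(Q)$, so $\xi$ is predictable. The linear map
$(v,\zeta)\mapsto\int_0^\cdot(\cC v+\zeta)\,ds$ is bounded from
$L^2(\Omega\times(0,T);\cV)\times L^1(Q)$ to $L^1(\Omega;C([0,T];\cY^*))$. Hence the
left-hand side of \eqref{approx} converges weakly in the latter space to
$u+\int_0^\cdot(\cC u+\xi)\,ds$. The right-hand side does not depend on $\lambda$,
and (iii) follows.

By Egorov's theorem, $Q$ is, up to a null set, an increasing union of sets $Q_i$ on
which $u$ is bounded and $p_\lambda\to u$ uniformly. The functional
$\zeta\mapsto\int_{Q_i}k^*(\zeta)$ is convex and, by Fatou's lemma, lower
semicontinuous on $L^1(Q)$. It is therefore weakly lower semicontinuous. With
\eqref{fenchel} and \eqref{bounds}, this gives
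\[
 \int_{Q_i}\big(k(u)+k^*(\xi)\big)
 \le\lim_{\lambda\to0}\int_{Q_i}\xi_\lambda p_\lambda
 =\int_{Q_i}\xi u\le K_0 .
\]
Comparing with \eqref{young}, we conclude that $\xi\in\gamma(u)$ a.e.\ in $Q_i$.
Letting $i\to\infty$ proves (ii).

\medskip
\noindent{\bf Uniqueness.}
Let $(u_1,\xi_1)$ and $(u_2,\xi_2)$ be strong solutions with the same data. For
almost every $\omega$, Lemma~\ref{lem:key} applies to $w=u_1-u_2$, $g=\xi_1-\xi_2$
and $\eta=0$. It gives $u_1(t)=u_2(t)$ for all $t$. The equation then shows that
$\int_0^t(\xi_1-\xi_2)\,ds$ vanishes for all $t$ in $\cY^*$, hence in $L^1$. Thus
$\xi_1=\xi_2$ a.e.

\medskip
\noindent{\bf Continuous dependence on the data.}
We have $u_\lambda-u'_\lambda\to u-u'$ in $\mathcal X$, and the second term in
\eqref{energy} is nonnegative. So \eqref{stability} follows from \eqref{energy} and
\eqref{lsc}.
\end{proof}

\subsection{Well-posedness with multiplicative noise}

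\begin{proof}[Proof of Theorem~\ref{main}]
Let $L$ be the sum of the squares of the Lipschitz constants of $\cP:\cH\to\cH$ and
of $\cB$, and fix $r:=\max\{2,2KL\}$. Let $\mathcal Z$ be the Hilbert space of
predictable elements of $L^2(\Omega\times(0,T);\cH)$, with norm
$\norm{v}_{\mathcal Z}^2:=\E\int_0^Te^{-rt}\norm{v}^2\,dt$. Note that
$r\norm{v}_{\mathcal Z}^2\le\cN_r(v)^2$.

For $v\in\mathcal Z$, let $\cS(u_0,v)$ be the first component of the solution to
\eqref{additive} with data $(u_0,-\cP(v),\cB(\cdot,v))$. By \eqref{stability},
\begin{equation}\label{contraction}
 \cN_r\big(\cS(u_0,v)-\cS(u_0',v')\big)^2
 \le K\,\E\norm{u_0-u_0'}^2+\frac r2\norm{v-v'}_{\mathcal Z}^2 .
\end{equation}
Thus $\cS(u_0,\cdot)$ is a contraction of $\mathcal Z$, with constant $2^{-1/2}$.
Its fixed point, together with the selection $\xi$ from
Proposition~\ref{prop:additive}, is a strong solution to \eqref{prob}.

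Conversely, any strong solution $(u,\xi)$ to \eqref{prob} solves \eqref{additive}
with data $(u_0,-\cP(u),\cB(\cdot,u))$. By the uniqueness in
Proposition~\ref{prop:additive}, $u$ is the fixed point of $\cS(u_0,\cdot)$. These
data are therefore determined by $u_0$, and so is $(u,\xi)$.

Finally, let $u$ and $u'$ be the solutions starting from $u_0$ and $u_0'$. For
$v=u$ and $v'=u'$, the last term in \eqref{contraction} is at most
$\frac12\cN_r(u-u')^2$. Hence
\[
 \cN_r(u-u')^2\le2K\,\E\norm{u_0-u_0'}^2 ,
\]
which is the asserted Lipschitz continuity.
\end{proof}

\appendix
\section{An auxiliary inequality}

The following lemma is deterministic and relies only on \eqref{markov}. As above,
$\Phi(s):=\sqrt{1+s^2}-1$. The proof uses the classical device of Steklov averages
in time.

\begin{lem}\label{lem:key}
Let $w\in L^2(0,T;\cV)\cap C_w([0,T];\cH)$ and $g\in L^1(0,T;L^1)$ satisfy
\begin{equation}\label{linear}
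 w(t)+\int_0^t(\cC w+g)\,ds=0\quad\text{in }\cY^*\qquad\text{for every }t\in[0,T].
\end{equation}
Suppose that $g\,(w-\eta)\ge0$ a.e.\ in $(0,T)\times\Db$ for some measurable
function $\eta$. Then
\[
 \sup_{t\le T}\int_{\Db}\Phi(w(t))\,dm
 \le\int_0^T\!\!\int_{\Db}|g|\min\{2,|\eta|\}\,dm\,ds .
\]
\end{lem}

\begin{proof}
The function $\theta(s):=\Phi'(s)=s/\sqrt{1+s^2}$ has the sign of $s$, and satisfies
$|\theta|\le1$ and $0<\theta'\le1$. Hence $\Psi(v):=\int_{\Db}\Phi(v)\,dm$ is convex
and of class $C^1$ on $\cH$, with gradient $\theta(v)$.

By \eqref{linear}, $w(0)=0$. Extend $w$ and $g$ by zero to negative times, and for
$h>0$ set
\[
 w_h(t):=\frac1h\int_{t-h}^tw\,ds,\qquad g_h(t):=\frac1h\int_{t-h}^tg\,ds .
\]
Then $w_h\in H^1(0,T;\cV)$, $w_h(0)=0$, and $w_h'(t)=(w(t)-w(t-h))/h$. Subtracting
\eqref{linear} at times $t$ and $t-h$, we obtain
\[
 w_h'(t)+\cC w_h(t)+g_h(t)=0\qquad\text{in }\cY^* .
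\]
Test this with $\theta(w_h(t))\in\cY$, discard the nonnegative term given by
\eqref{markov}, and integrate in time:
\[
 \Psi(w_h(t))\le-\int_0^t\!\!\int_{\Db}g_h\,\theta(w_h)\,dm\,ds .
\]
Let $h\to0$. Then $g_h\to g$ and $w_h\to w$ in $L^1(0,T;L^1)$. Since $\theta$ is
bounded and continuous, the right-hand side converges to the same expression with
$g$ and $w$. By weak continuity, $w_h(t)\rightharpoonup w(t)$ in $\cH$ for every
$t$, and $\Psi$ is weakly lower semicontinuous. Therefore
\[
 \Psi(w(t))\le-\int_0^t\!\!\int_{\Db}g\,\theta(w)\,dm\,ds
 \qquad\text{for every }t\in[0,T].
\]
Finally, $g\,\theta(w-\eta)\ge0$ by hypothesis, so that
\[
 -g\,\theta(w)\le g\,\big(\theta(w-\eta)-\theta(w)\big)\le|g|\min\{2,|\eta|\}.
 \qedhere
\]
\end{proof}

\end{document}
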